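\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{prb}{Problem}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Dat}{\mathcal{D}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The homotopy Dirichlet problem for $p$-harmonic maps]{Existence and non-uniqueness in the homotopy Dirichlet problem for $p$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the relative homotopy Dirichlet problem for $p$-harmonic maps from a compact manifold with boundary into a complete manifold of non-positive curvature. A solution exists for every such target, every $1<p<\infty$ and every continuous datum. It is unique if the datum has a finite energy extension. Uniqueness for all continuous data holds if and only if $p=2$ or one of the two manifolds has dimension one. In every other case a dense set of data admits a continuum of solutions. This happens already for the $p$-Laplace system for maps from the disc into the plane.
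\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Throughout the paper $(M,g)$ is a compact connected Riemannian manifold of dimension $m$ with smooth boundary $\partial M\ne\emptyset$, $N$ is a complete connected Riemannian manifold of dimension $n$ without boundary, and $1<p<\infty$. The $p$-energy of a map $u:M\to N$ is $\frac1p\int_M|du|^p$. A $C^1$ map on $\inte M$ is $p$-harmonic if $\Delta_pu=\dive(|du|^{p-2}du)$ vanishes weakly, that is,
\begin{equation}\label{weak}
\int|du|^{p-2}\langle du,\nabla Y\rangle=0
\end{equation}
for all vector fields $Y$ along $u$ with compact support in $\inte M$. Given $f\in C^0(M,N)$, we denote by $\Sol(f)$ the set of maps in $C^0(M,N)\cap C^1(\inte M,N)$ which are $p$-harmonic and homotopic to $f$ relative to $\partial M$. S. Pigola and G. Veronelli \cite{PV} asked the following question, for $p\ge2$.

\begin{prb}
Suppose that $N$ has non-positive sectional curvature, and let $f\in C^0(M,N)$. Does $\Sol(f)$ contain a map of class $C^{1,\alpha}$ in the interior? Is this map unique?
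\end{prb}

For $p=2$ the problem was solved by R. Hamilton and by R. Schoen and S.T. Yau \cite{Ha,SY}. For $p>2$, S.W. Wei \cite{We} found solutions in free homotopy classes when $N$ is compact. In \cite{PV} existence is proved for $p\geq2$ and Lipschitz boundary values, if $N$ is compact or has a compact quotient, or if $N$ is simply connected and either rotationally symmetric or two-dimensional. As recalled there, simply connected targets had been treated by M. Fuchs. It is also shown in \cite{PV} that there is at most one solution of class $C^1$ \emph{up to the boundary}. Related results concern maps with small range \cite{FR}, minimizers in homotopy classes of maps between metric spaces \cite{So}, and interior regularity \cite{GX}. To our knowledge, for $p\neq2$ neither general non-compact targets nor general continuous data have been covered.

Our first result answers the existence question, with no restriction on the topology of $N$, on its geometry at infinity, or on $p$.

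\begin{thm}\label{thA}
Let $N$ have non-positive sectional curvature. For every $f\in C^0(M,N)$ the set $\Sol(f)$ is a non-empty compact subset of $C^0(M,N)$. Its elements are locally of class $C^{1,\alpha}$ in $\inte M$.
\end{thm}

The second result gives uniqueness with no assumption on the energy or on the boundary regularity of the solutions.

\begin{thm}\label{thB}
Let $N$ have non-positive sectional curvature and let $f\in C^0(M,N)$. If $f|_{\partial M}$ is of class $W^{1-1/p,p}$, for instance H\"older continuous with exponent larger than $1-1/p$, then $\Sol(f)$ consists of one map. This map has finite energy and minimizes the energy in its relative homotopy class. Moreover, the maps $f$ for which $\Sol(f)$ is a single point form a dense $G_\delta$ subset of $C^0(M,N)$.
\end{thm}

The Problem was expected to have a positive answer. Our main result shows that its uniqueness part is false, and determines exactly when.

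\begin{thm}\label{thC}
Let $N$ have non-positive sectional curvature.
\begin{enumerate}
\item[(i)] If $p=2$, or $m=1$, or $n=1$, then $\Sol(f)$ is a single point for every $f\in C^0(M,N)$.
\item[(ii)] If $p\ne2$, $m\ge2$ and $n\ge2$, then the maps $f$ for which $\Sol(f)$ has the cardinality of the continuum are dense in $C^0(M,N)$.
\end{enumerate}
\end{thm}

In particular, for every $p\ne2$ there are infinitely many continuous maps from the closed disc to $\rr^2$ which have the same boundary values, are $C^{1,\alpha}$ inside, and solve $\dive(|Du|^{p-2}Du)=0$. The phenomenon is vectorial, and it differs from the non-uniqueness of very weak scalar solutions found by M. Colombo and R. Tione \cite{CT}: our solutions have finite energy on every compact subset of the interior.

The proof of Theorem \ref{thC} is inspired by T. Wolff's counterexample to Fatou's theorem for $p$-harmonic functions \cite{Wo}; see also \cite{ALV}. Wolff perturbs an exponential solution to obtain a periodic one whose boundary mean differs from its limit at infinity, and then superposes rapid oscillations. We start from the complex exponential solution used by M. Salo and X. Zhong \cite{SZ}. Near it we find two periodic solutions whose limits at infinity are \emph{farther apart} than their boundary values. Inserting such layers repeatedly, we bring two boundary data together while keeping their solutions apart. Wolff's comparison arguments are unavailable for systems, and we replace them with Liouville theorems.

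Two questions are not settled here. In \cite{PV} the Problem is also posed under the weaker assumption that the universal cover of $N$ supports a strictly convex exhaustion function, and existence is proved there for compact $N$ and Lipschitz boundary values. Theorem \ref{thC} disproves uniqueness in that setting too, but our existence proof needs the sign of the curvature. Also, we do not know whether the data in Theorem \ref{thC}(ii) can be H\"older continuous.

\section{Existence of solutions}

From now on $N$ has non-positive curvature. Its universal cover $X$ is a Cartan--Hadamard manifold with distance $d$, and $K$ always denotes a closed ball of $X$. We write $\rr^m_+=\{(x',y):y>0\}$.

\subsection{Lifts}
Choose a smooth $F:M\to N$ uniformly close to $f$. The maps $F$ and $f$ have nearby lifts $\tilde M\to X$, equivariant for the same homomorphism of fundamental groups. A continuous map is homotopic to $f$ relative to $\partial M$ if and only if it has an equivariant lift which agrees with that of $f$ on $\partial\tilde M$. Indeed, homotopies lift, and conversely one can use the geodesic homotopy in $X$.

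We therefore work with equivariant maps and omit the tildes. Over a small ball or half-ball of $M$ they are ordinary maps into $X$, and $|du|$ and $d(u,v)$ are functions on $M$. The formula $u=\exp_F\xi$ identifies equivariant maps with sections $\xi$ of $F^{-1}TN$, and $|\xi|=d(u,F)$. Boundedness and Sobolev regularity of $u$ refer to $\xi$.

Let $\Dat$ be the complete metric space of continuous equivariant maps $\partial\tilde M\to X$, with the uniform distance. We write $\Sol(\varphi)$ for the set of solutions with boundary values $\varphi\in\Dat$. Smooth data are dense in $\Dat$, and a small perturbation of $f|_{\partial M}$ extends to a small perturbation of $f$. So it is enough to argue in $\Dat$.

A \emph{weak solution} is a bounded $W^{1,p}_{loc}$ map which satisfies \eqref{weak} for all bounded $W^{1,p}$ fields $Y$ with compact support in the interior. We say that it has the continuous boundary values $\varphi$ if it extends continuously by $\varphi$, or if it is $W^{1,p}$ up to the boundary with trace $\varphi$. For solutions which are $W^{1,p}$ up to the boundary, bounded fields with zero trace are admissible in \eqref{weak}, by approximation.

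\subsection{Basic inequalities}
Given two maps $u,v$, let $P$ be the parallel transport along the geodesic from $v$ to $u$, and set
\[
w=d(u,v),\qquad Y_{uv}=-\exp_u^{-1}v,\qquad W=du-P\,dv.
\]
Then $|Y_{uv}|=w$ and $PY_{vu}=-Y_{uv}$. By the first variation of length, $|\nabla w|\le|W|$. The next lemma is a quantitative form, valid for all $p>1$, of the convexity inequality of \cite{Ve} which is used in \cite{PV}.

\begin{lemma}\label{pointwise}
Almost everywhere we have
\begin{equation}\label{one}
\langle du,\nabla Y_{uv}\rangle\ge|du|^2-|du||dv|,
\end{equation}
and the quantity $Q=|du|^{p-2}\langle du,\nabla Y_{uv}\rangle+|dv|^{p-2}\langle dv,\nabla Y_{vu}\rangle$ satisfies
\begin{equation}\label{two}
Q\ge c_p(|du|+|dv|)^{p-2}|W|^2,\qquad c_p>0 .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate the Hessian of $d^2/2$ on $X\times X$ on $(du,dv)$ and take the trace. The result is $H_1+H_2+2B$, where $B$ is the mixed term, and
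\[
\langle du,\nabla Y_{uv}\rangle=H_1+B,\qquad\langle dv,\nabla Y_{vu}\rangle=H_2+B.
\]
Put $\alpha=|du|$ and $\beta=|dv|$. By Hessian comparison, $h_1=H_1-\alpha^2\ge0$ and $h_2=H_2-\beta^2\ge0$. Since $\exp_x^{-1}$ is $1$-Lipschitz, $b=B+\alpha\beta\ge0$. This gives \eqref{one}. By the second variation formula,
\[
|W|^2\le H_1+H_2+2B=(\alpha-\beta)^2+h_1+h_2+2b .
\]
On the other hand,
\[
Q=(\alpha^{p-1}-\beta^{p-1})(\alpha-\beta)+\alpha^{p-2}(h_1+b)+\beta^{p-2}(h_2+b).
\]
If $1/2\le\alpha/\beta\le2$, these two formulas give \eqref{two}. Otherwise the first term of $Q$ is at least $c_p(\alpha+\beta)^p$, while $|W|\le\alpha+\beta$.
\end{proof}

\begin{lemma}\label{cacc}
Let $u$ be a weak solution with continuous boundary values, and let $v$ be continuous and $W^{1,p}$ up to the boundary. Let $\eta\ge0$ be a compactly supported Lipschitz function, which need not vanish on the boundary. Let $k>0$ be such that $w<k$ at the boundary points of $\operatorname{supp}\eta$. Then
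\begin{equation}\label{cacc1}
\int\eta^p\Big(1-\frac kw\Big)_+^p|du|^p\le C_p\int\big(\eta^p|dv|^p+w^p|\nabla\eta|^p\big).
\end{equation}
If $v$ is constant, then for all $\beta\ge0$
\begin{equation}\label{cacc2}
\int_{\{w>k\}}\eta^pw^\beta|du|^p\le p^p\int_{\{w>k\}}w^{p+\beta}|\nabla\eta|^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be a non-decreasing Lipschitz function which vanishes on $[0,k]$. The field $Y=\eta^ph(w)Y_{uv}$ is admissible, so that
\begin{equation}\label{onesided}
\int|du|^{p-2}\langle du,\nabla Y\rangle\le0 .
\end{equation}
On $\{w>0\}$ consider the $1$-form $\omega=\langle du,Y_{uv}/w\rangle$. We have $|\omega|\le|du|$ and $|dw-\omega|\le|dv|$, whence $\langle\omega,dw\rangle\ge-|du||dv|$. Together with \eqref{one} and \eqref{onesided}, this gives
\[
\int\eta^ph|du|^p\le\int|du|^{p-1}\big[\eta^p(h+wh')|dv|+p\eta^{p-1}hw|\nabla\eta|\big].
\]
The left side is finite. For $h(t)=(1-k/t)_+^p$ we have $h\le h^{1-1/p}$ and $th'\le p\,h^{1-1/p}$, and H\"older's inequality yields \eqref{cacc1}. If $dv=0$, it yields $\int\eta^ph|du|^p\le p^p\int hw^p|\nabla\eta|^p$. Letting $h(t)$ increase to $t^\beta\mathbf 1_{\{t>k\}}$ on the range of $w$, we get \eqref{cacc2}.
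\end{proof}

When $w=0$ at the boundary points of $\operatorname{supp}\eta$, or there are no such points, we may let $k\to0$. Since $du=dv$ a.e. on $\{w=0\}$, we obtain
\begin{equation}\label{cacc3}
\int\eta^p|du|^p\le C_p\int\big(\eta^p|dv|^p+w^p|\nabla\eta|^p\big).
\end{equation}

\subsection{Interior estimates and a Liouville theorem}
We use two standard facts about minimizers of the $p$-energy with values in a closed manifold; see \cite[\S\S2--4 and \S7]{HL} and also \cite{NVV}. Let $B_r$ be small concentric geodesic balls.

First, for a suitable $C$ the function $\Theta(r)=e^{Cr}r^{p-m}\int_{B_r}|du|^p$ is non-decreasing, and
\begin{equation}\label{mono}
D(r):=r^{p-m}\int_{B_{2r}\setminus B_r}|du|^{p-2}|\partial_ru|^2\le C'\big(\Theta(2r)-\Theta(r)\big).
\end{equation}
This only uses radial deformations of the domain. For the Euclidean metric it holds with $C=0$ and for all $r$.

Second, there is $\varepsilon_0>0$ such that $\Theta(2r)\le\varepsilon_0$ implies a scale invariant $C^{1,\alpha}$ bound on $B_r$. All the constants are uniform for smoothly bounded families of domain metrics.

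The decay argument below is the one of C.-Y. Guo and C.-L. Xiang \cite{GX}, who adapted an idea of M. Gromov and R. Schoen \cite{GS}. We also need it at the boundary.

\begin{lemma}\label{reg}
\begin{enumerate}
\item[(a)] A weak solution which is $W^{1,p}$ up to the boundary of $M$, or of a Lipschitz coordinate domain, minimizes the energy among bounded maps with the same trace.
\item[(b)] Weak solutions with values in $K$ satisfy uniform interior $C^{1,\alpha}$ estimates, also for smoothly bounded families of domain metrics.
\item[(c)] Let $u:\rr^m_+\to K$ be a weak solution which is $W^{1,p}$ on every half-ball and has constant trace $q$. Then $u\equiv q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v$ is a competitor, test with $Y_{uv}$. By \eqref{one}, $\int|du|^p\le\int|du|^{p-1}|dv|$, and H\"older's inequality concludes.

(b) Let $N'$ be the double of a larger ball $K'$. Give it a smooth metric which agrees with that of $X$ on one copy of $K$ and dominates the pull-back under the folding map $N'\to K'$. Folding and then projecting to the nearest point of $K$ is a $1$-Lipschitz retraction $N'\to K$. By (a), $u$ is thus locally minimizing as a map into the closed manifold $N'$.

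By Poincar\'e's inequality in normal coordinates on $K$, there is $q\in K$ such that $w=d(u,q)$ satisfies
\begin{equation}\label{poinc}
\int_{B_{2r}}w^p\le Cr^p\int_{B_{2r}}|du|^p.
\end{equation}
Test with $\eta Y_{uq}$, where $\eta$ is a radial cut-off between $B_r$ and $B_{2r}$. By \eqref{one},
\[
\int_{B_r}|du|^p\le \frac Cr\int_{B_{2r}\setminus B_r}|du|^{p-2}|\partial_ru|\,w .
\]
Put $\gamma=\min\{1/2,1-1/p\}$. Since $|\partial_ru|\le|du|$, we have
\[
|du|^{p-2}|\partial_ru|\le\big(|du|^{p-2}|\partial_ru|^2\big)^\gamma|du|^{p-1-p\gamma}.
\]
H\"older's inequality and \eqref{poinc} give $\Theta(r)\le CD(r)^\gamma\Theta(2r)^{1-\gamma}$. By \eqref{mono}, the ratio $s=\Theta(r)/\Theta(2r)$ satisfies $s\le C(1-s)^\gamma$. Hence
\begin{equation}\label{decay}
\Theta(r)\le\theta\,\Theta(2r)
\end{equation}
with a uniform $\theta<1$. By \eqref{cacc3} with $v$ constant, $\Theta$ is uniformly bounded. It therefore falls below $\varepsilon_0$ at a uniform scale, and (b) follows.

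(c) Use half-balls centered at the origin. Radial deformations preserve the constant trace, so \eqref{mono} holds by (a). Inequality \eqref{poinc} holds with the given $q$, and $\eta Y_{uq}$ has zero trace. Thus \eqref{decay} holds for all $r>0$. Since $\Theta$ is bounded by \eqref{cacc3}, iteration gives $\Theta\equiv0$.
\end{proof}

\subsection{Compactness up to the boundary}

\begin{lemma}\label{bdry}
Let $g_j$ be metrics on half-balls exhausting $\overline{\rr^m_+}$, which converge smoothly on compact sets to the Euclidean metric. Let $u_j$ be weak solutions for $g_j$, with values in $K$, whose boundary values on $\{y=0\}$ converge locally uniformly to a constant $q$. Then $u_j\to q$ locally uniformly in $\rr^m_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}(b) we may assume that $u_j$ converges in $C^1_{loc}(\rr^m_+)$ to a weak solution $u$. Fix $R,k>0$. For large $j$, \eqref{cacc2} bounds the energy of $u_j$ on $B_R^+\cap\{d(u_j,q)>k\}$ by a constant independent of $j$ and $k$. In particular the functions $(d(u_j,q)-k)_+$ are bounded in $W^{1,p}(B_R^+)$, and they have zero trace on the flat part. Let $j\to\infty$ and then $k\to0$. We find that $u$ is $W^{1,p}$ on $B_R^+$ with trace $q$. Now apply Lemma \ref{reg}(c).
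\end{proof}

\begin{lemma}\label{loccomp}
Let $g_j$ be smoothly convergent metrics on a half-ball. Let $u_j$ be weak solutions for $g_j$ with values in $K$, whose continuous boundary values on the flat part converge locally uniformly to $\varphi$. Then each $u_j$ is continuous up to the flat part. A subsequence converges, locally uniformly up to the flat part, to a weak solution with boundary values $\varphi$.
\end{lemma}

\begin{proof}
Suppose that $(x_j',r_j)\to(x',0)$ with $r_j>0$. Dilate by $1/r_j$ about $(x_j',0)$, and make the limit metric Euclidean by a linear change of variables. Lemma \ref{bdry} gives $u_j(x_j',r_j)\to\varphi(x')$. The same holds for subsequences, and the argument also applies to a constant sequence of maps. This proves continuity and equicontinuity at boundary points. In the interior use Lemma \ref{reg}(b).
\end{proof}

\begin{lemma}\label{sup}
Let $u$ be a weak solution on $M$ with continuous boundary values and $d(u,F)\le\Lambda$ on $\partial M$. Then $d(u,F)\le C(\Lambda)$ on $M$. The constant depends on $F$, and is uniform for metrics near $g$.
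\end{lemma}

\begin{proof}
Take $v=F$, $\eta=1$ and $k=\Lambda+1$ in \eqref{cacc1}. This bounds the energy of $u$ on $\{w>2k\}$, hence the gradient of $(w-2k)_+\in W^{1,p}_0(M)$ in $L^p$. By Poincar\'e's inequality, $\|d(u,F)\|_{L^p}\le C$.

Cover $M$ by finitely many balls and half-balls $B$ such that $d(F,q)\le1$ on $2B$ for some $q\in X$. By \eqref{cacc2}, the function $\sigma=\max\{d(u,q),\Lambda+2\}$ satisfies
\[
\int\eta^p\sigma^\beta|\nabla\sigma|^p\le p^p\int\sigma^{p+\beta}|\nabla\eta|^p
\]
for all $\beta\ge0$ and all cut-offs $\eta$ in $2B$. Moser's iteration gives $\sup_B\sigma\le C\|\sigma\|_{L^p(2B)}$.
\end{proof}

The last two lemmas and Lemma \ref{reg}(b) combine into the following statement.

\begin{proposition}\label{comp}
Let $g_j\to g$ smoothly, let $\varphi_j\to\varphi$ in $\Dat$, and let $u_j$ be a solution for $g_j$ with boundary values $\varphi_j$. Then a subsequence of $u_j$ converges uniformly on $M$ to an element of $\Sol(\varphi)$.
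\end{proposition}

\subsection{Proof of Theorem \ref{thA}}

\textbf{Step 1. A constrained minimizer.} Suppose that $\varphi$ is smooth, and take for $F$ a smooth extension of it. Fix $L\ge1$ and minimize the energy of $u=\exp_F\xi$ among the sections $\xi\in W^{1,p}_0$ with $|\xi|\le L$. In local trivializations the integrand is continuous, and it is convex and coercive in the derivatives of $\xi$. So a minimizer $u$ exists.

\textbf{Step 2. The constraint is inactive.} The proof of Lemma \ref{sup} uses the equation only through \eqref{onesided}, with $Y=\eta^ph(w)Y_{uv}$ and with $v=F$ or $v=q$. In both cases $v(x)$ lies in the convex ball $\bar B_L(F(x))$ for $x\in\operatorname{supp}\eta$. For small $t>0$, the variation $\exp_u(-tY)$ moves $u(x)$ along the geodesic towards $v(x)$, so it respects the constraint and the trace. Thus \eqref{onesided} holds for our minimizer, and $d(u,F)\le C(0)$ independently of $L$.

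Choose $L>C(0)+1$. Then all small variations are allowed, and $u$ is a weak solution. By Lemmas \ref{reg}(b) and \ref{loccomp}, $u\in\Sol(\varphi)$.

\textbf{Step 3. Continuous data.} Approximate $\varphi\in\Dat$ by smooth data. Proposition \ref{comp} shows that $\Sol(\varphi)$ is non-empty, and also that it is compact. The regularity follows from Lemma \ref{reg}(b). \qed

\section{Uniqueness for data of finite energy}

\begin{proof}[Proof (of Theorem \ref{thB})]
Regard $\varphi=f|_{\partial M}$ as a continuous $W^{1-1/p,p}$ section. The usual extension, by mollification at the scale of the distance to $\partial M$, gives a continuous $W^{1,p}$ map $v$ with boundary values $\varphi$. By \eqref{cacc3} with $\eta=1$, every $u\in\Sol(\varphi)$ has finite energy. It is then minimizing by Lemma \ref{reg}(a).

Let $u,v\in\Sol(\varphi)$. The fields $Y_{uv}$ and $Y_{vu}$ are $W^{1,p}$ with zero trace. Testing the two equations with them and adding, we get $\int_MQ=0$. By \eqref{two}, $W=0$. So $d(u,v)$ is constant, and it vanishes on $\partial M$.

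Finally, by Proposition \ref{comp} the set of data with $\operatorname{diam}\Sol(\varphi)<1/j$ is open. It is dense because it contains the smooth data. The intersection over $j$ is the required $G_\delta$.
\end{proof}

The next fact reduces Theorem \ref{thC}(ii) to finding two solutions.

\begin{proposition}\label{conn}
For every $\varphi\in\Dat$ the set $\Sol(\varphi)$ is connected. Hence it is a point or has the cardinality of the continuum.
\end{proposition}

\begin{proof}
Let $\iota_\tau:M\to M$ be a smooth family of embeddings with $\iota_0=\mathrm{id}$ and $\iota_\tau(M)\subset\inte M$ for $\tau>0$. For a Lipschitz datum $\psi$, let $S(\tau,\psi)$ be the unique solution for the metric $\iota_\tau^*g$. By Proposition \ref{comp}, it depends continuously on $\tau$ and on $\psi\in\Dat$. The Lipschitz data in a ball of $\Dat$ can be joined inside that ball by geodesic homotopies. Therefore
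\[
\mathcal C_\varepsilon=\{S(\tau,\psi):0\le\tau\le\varepsilon,\ \psi\text{ Lipschitz},\ \sup d(\psi,\varphi)\le\varepsilon\}
\]
is connected.

Every $u\in\Sol(\varphi)$ is in the closure of $\mathcal C_\varepsilon$, because $u\circ\iota_\tau=S(\tau,u\circ\iota_\tau|_{\partial M})$ tends to $u$ as $\tau\to0$. By Proposition \ref{comp}, any neighborhood of $\Sol(\varphi)$ contains $\mathcal C_\varepsilon$ for small $\varepsilon$. If $\Sol(\varphi)$ were the union of two disjoint non-empty compact sets, disjoint neighborhoods of them would thus disconnect $\mathcal C_\varepsilon$.
\end{proof}

\section{Boundary layers}

In this section $p\ne2$ and $m,n\ge2$. We put $\kappa=(p-1)^{-1/2}$ and denote by $(s,y)$ the coordinates on the half-cylinder $Z=(\rr/2\pi\mathbb Z)\times[0,\infty)$.

\subsection{The linearized system}
The map $U_0=e^{is-\kappa y}:Z\to\cc$ is $p$-harmonic, since $(p-1)\kappa^2=1$; see \cite{SZ}. The linearized system at $U_0$ is
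\begin{equation}\label{lin}
\dive\big(|DU_0|^{p-2}(D\Phi+(p-2)\,\ell\,DU_0)\big)=0,\qquad\ell=\frac{\langle DU_0,D\Phi\rangle}{|DU_0|^2}.
\end{equation}
When $p=2$, a decaying solution has mean value zero on $\{y=0\}$. The whole construction rests on the failure of this property.

\begin{lemma}\label{mode}
There is a solution $\Phi=U_0z_1$ of \eqref{lin} such that $z_1$ and all its derivatives decay exponentially as $y\to\infty$, and $\re\Phi(s,0)=-1$ for all $s$.
\end{lemma}

\begin{proof}
We have $|DU_0|^2=\frac p{p-1}e^{-2\kappa y}$. For $\Phi=U_0z$, system \eqref{lin} becomes the constant coefficient system
\begin{equation}\label{linz}
\begin{gathered}
\Delta z+2iz_s-p\kappa z_y+(p-2)(i\ell_s-\kappa\ell_y)=0,\\
\ell=\re z+\tfrac{p-1}p\big(\im z_s-\kappa\re z_y\big).
\end{gathered}
\end{equation}
We look for solutions $z=e^{\mu y}(A\cos ks+iB\sin ks)$ with $\mu,A,B$ real. Set $\theta=(p-2)/p$ and $\Xi=\mu^2-p\kappa\mu$. The real and imaginary parts of \eqref{linz} read
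\begin{align}
\big((1+\theta)\Xi-k^2\big)A&=k(2+\theta\mu/\kappa)B,\label{AB}\\
\big(\Xi-(1+\theta(p-1))k^2\big)B&=k(p-\theta\mu/\kappa)A.\notag
\end{align}
Since $(2+\theta\mu/\kappa)(p-\theta\mu/\kappa)=2p-\theta^2(p-1)\Xi$, there is a solution $(A,B)\ne0$ exactly when
\begin{equation}\label{disp}
2(p-1)\Xi^2-p^2k^2\,\Xi+(p^2-2p+2)k^4-2p^2k^2=0 .
\end{equation}
Each root $\Xi>0$ gives one exponent $\mu<0$.

For $k=1$ the roots are $-1$ and $\frac{p^2+2p-2}{2(p-1)}>0$. The second root gives a decaying $z$, for which $\Phi_1=U_0z$ has boundary values
\[
\Phi_1(s,0)=\alpha e^{2is}+\beta,\qquad\alpha=\tfrac{A+B}2,\quad\beta=\tfrac{A-B}2 .
\]
Here $\beta\ne0$. Indeed, if $A=B$, then \eqref{AB} reduces to $\theta(p+1)=\theta\mu/\kappa$, which is impossible because $\theta\ne0$ and $\mu<0$.

For $k=3$ the constant term of \eqref{disp} is $9(7p^2-18p+18)>0$, and the discriminant is $k^4(p-2)^4+16(p-1)p^2k^2>0$. So there are two distinct positive roots, and a two-dimensional real space of decaying solutions. Suppose that one of them vanishes on $\{y=0\}$. Multiplying \eqref{lin} by $\Phi$ and integrating over $Z$, we get $\min\{1,p-1\}\int|DU_0|^{p-2}|D\Phi|^2\le0$, so it vanishes identically. Hence all boundary values $A\cos3s+iB\sin3s$ occur. The choice $z(s,0)=e^{-3is}$ gives a solution $\Phi_3$ with $\Phi_3(s,0)=e^{-2is}$.

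The solution $\Phi=-\beta^{-1}(\Phi_1-\alpha\Phi_3)$ equals $-1-2i(\alpha/\beta)\sin2s$ on $\{y=0\}$.
\end{proof}

\subsection{Periodic solutions with values in $X$}
We identify $\cc$ with the first factor of $\rr^n=\cc\times\rr^{n-2}$, so that $e_1=1$. A \emph{frame} at $q\in X$ is a linear isometry $E:\rr^n\to T_qX$. To pass from $\Phi$ to exact solutions we invert the linearized operator without imposing boundary conditions; a similar device is used for a scalar equation in \cite{Inv}.

\begin{lemma}\label{layer}
Let $\mathcal E$ be a compact set of frames. There are $a_*,t_*\in(0,1]$, a constant $C$, and $C^2$ maps $U_{E,a,t}:Z\to\rr^n$, depending continuously in the uniform norm on $(E,a,t)\in\mathcal E\times[0,a_*]\times[0,t_*]$, with the following properties. If $q$ is the base point of $E$, the map
\[
V_{E,a,t}=\exp_q(aE\,U_{E,a,t})
\]
is $p$-harmonic, and
\begin{gather}
|U_{E,a,t}|\le2e^{-\kappa y},\qquad C^{-1}ae^{-\kappa y}\le|dV_{E,a,t}|\le Cae^{-\kappa y},\label{nondeg}\\
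|U_{E,a,t}-U_0-t\Phi|\le C(t^2+a).\label{expan}
\end{gather}
\end{lemma}

\begin{proof}
Let $O(s)$ be multiplication by $e^{is}$ on $\cc$ and the identity on $\rr^{n-2}$. We seek $U=e^{-\kappa y}O(s)(e_1+z)$ with $z:Z\to\rr^n$ small in $C^2$. In the normal coordinates defined by $E$ we have $V=\sigma O(s)(e_1+z)$, where $\sigma=ae^{-\kappa y}$. Then
\[
\sigma^{-1}O(-s)\,|dV|^{2-p}\Delta_pV=G(z,Dz,D^2z;\sigma,s,E),
\]
where $G$ is smooth for small $(z,Dz,\sigma)$, including $\sigma=0$. At $\sigma=0$ it is the expression obtained for the Euclidean target. By homogeneity and rotation invariance, this expression does not depend on $(s,E)$, and it vanishes at $z=0$.

Its linearization $\mathcal L$ at $z=0$ has constant coefficients, and on $\cc$-valued maps it is the operator in \eqref{linz}. In particular $\mathcal Lz_1=0$. It is elliptic, since up to sign its principal symbol is $|\zeta|^2I+(p-2)\,\mathbf n\zeta\otimes\mathbf n\zeta$, with $\mathbf n$ a matrix of Hilbert--Schmidt norm one.

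Let $\mathcal H^j=e^{-\gamma y}H^j(Z,\rr^n)$, where $0<\gamma<\kappa$ is so small that $z_1\in\mathcal H^4$. Let $\mathcal L(k,\mu)$ be the matrix by which $\mathcal L$ acts on $e^{iks+\mu y}$. By ellipticity,
\begin{equation}\label{symbol}
|\mathcal L(k,-\gamma+i\omega)^{-1}|\le C(1+k^2+\omega^2)^{-1}
\end{equation}
for large $k^2+\omega^2$, uniformly in $\gamma$. For each of the finitely many remaining integers $k$, $\det\mathcal L(k,\cdot)$ is a non-zero polynomial. Choose $\gamma$ so that $-\gamma$ is not the real part of any of its roots. Then \eqref{symbol} holds for all $(k,\omega)\in\mathbb Z\times\rr$. By extension to the full cylinder, Fourier transform and restriction, we obtain a bounded operator $T:\mathcal H^2\to\mathcal H^4$ with $\mathcal LT=I$.

Put $\mathcal N(z)=G(z,Dz,D^2z;ae^{-\kappa y},s,E)-\mathcal Lz$. Recall that $H^2(Z)$ is an algebra of bounded functions, stable under composition with smooth functions vanishing at $0$. Hence, for small $a$ and for $z,z'$ small in $\mathcal H^4$,
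\begin{gather*}
\|\mathcal N(0)\|_{\mathcal H^2}\le Ca,\\
\|\mathcal N(z)-\mathcal N(z')\|_{\mathcal H^2}\le C\big(a+\|z\|_{\mathcal H^4}+\|z'\|_{\mathcal H^4}\big)\|z-z'\|_{\mathcal H^4}.
\end{gather*}
So $z\mapsto tz_1-T\mathcal N(z)$ is a contraction of a ball of radius $C(t+a)$ in $\mathcal H^4$, provided that $t$ and $a$ are small. Its fixed point depends continuously on the parameters, solves $G=0$, and satisfies $\|z-tz_1\|_{\mathcal H^4}\le C(t^2+a)$. Since $\mathcal H^4$ embeds in the bounded $C^2$ maps, \eqref{nondeg} and \eqref{expan} follow.
\end{proof}

\subsection{A Liouville theorem for layers}
We show that every bounded solution with the boundary values of a layer has the same limit at infinity as the layer.

\begin{lemma}\label{liouv}
Given $K$, $\Lambda\ge1$ and $\varepsilon>0$, there is $H>0$ with the following property. Let $V\in C^1(\overline{\rr^m_+},K)$ be $p$-harmonic and satisfy
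\[
\Lambda^{-1}ae^{-\beta y}\le|dV|\le\Lambda ae^{-\beta y},\qquad d(V,q)\le\Lambda e^{-\beta y}
\]
for some $a\in[0,1]$, $\beta\in[\Lambda^{-1},\Lambda]$ and $q\in K$. If $u\in C^0(\overline{\rr^m_+},K)$ is a weak solution with $u=V$ on $\{y=0\}$, then $d(u,q)\le\varepsilon$ on $\{y\ge H\}$.
\end{lemma}

\begin{proof}
All constants depend only on $K,\Lambda,m,p$. Let $w=d(u,V)$, $W=du-P\,dV$ and $b=|dV|$. The weight $\omega=(b+|W|)^{p-2}$ is comparable to $(|du|+|dV|)^{p-2}$.

\textbf{Step 1. A large scale estimate.} By \eqref{cacc3}, $u$ has uniformly bounded energy on unit balls and half-balls. So we may test the two equations with $\eta Y_{uV}$ and $\eta Y_{Vu}$, where $\eta=e^{-|x|/R}$. We use \eqref{two} and the elementary inequality $\big||du|^{p-2}du-|dV|^{p-2}P\,dV\big|\le C\omega|W|$, and get
\begin{equation}\label{I}
I:=\int\eta\,\omega|W|^2\le\frac CR\int\eta\,\omega|W|\,w .
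\end{equation}
We claim that $I\le CR^{m-p}$ for large $R$. Note that $J:=R^{-p}\int\eta w^p\le CR^{m-p}$.

If $p<2$, then $(\omega|W|)^{p/(p-1)}\le\omega|W|^2$. So \eqref{I} gives $I\le CI^{1-1/p}J^{1/p}$, and the claim follows.

If $p>2$, then \eqref{I} and the Cauchy--Schwarz inequality give
\[
I\le CR^{-2}\int\eta\,(b^{p-2}+|W|^{p-2})w^2\le CR^{-2}\int\eta\,b^{p-2}w^2+CI^{1-2/p}J^{2/p}.
\]
The weight $\rho=\eta e^{-(p-2)\beta y}$ satisfies $\partial_y\rho\le-(p-2)\beta\rho$, and $w=0$ on $\{y=0\}$. An integration by parts in $y$ gives $\int\rho w^2\le C\int\rho(\partial_yw)^2$. By the two-sided bound on $b$,
\[
\int\eta\,b^{p-2}w^2\le C\int\eta\,b^{p-2}|W|^2\le CI .
\]
For large $R$ this term is absorbed, and the claim follows again.

Let $\Omega=\rr^m_+$ if $p>2$, and $\Omega=\{|W|\ge b\}$ if $p<2$. The claim implies
\begin{equation}\label{split}
\int_\Omega\eta|W|^p\le CR^{m-p},\qquad\int_{\rr^m_+\setminus\Omega}\eta|W|\le CR^{m-1}R^{(1-p)/2}.
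\end{equation}
Indeed, for $p<2$ the second integral is at most $CI^{1/2}(\int\eta\,b^{2-p})^{1/2}$, and $\int\eta\,b^{2-p}\le CR^{m-1}$.

\textbf{Step 2. Blow-down.} Suppose that the lemma fails. After horizontal translations, we find $u_j,V_j,q_j$ and $R_j\to\infty$ with $d(u_j(0,R_j),q_j)>\varepsilon$. Along a subsequence $q_j\to q$, and $u_j(R_j\,\cdot)$ converges in $C^1_{loc}(\rr^m_+)$ to a weak solution $u_\infty$. The maps $V_j(R_j\,\cdot)$ converge to $q$ in the same sense.

Since $|du|\le|W|\mathbf 1_\Omega+2b$, the first bound in \eqref{split} shows that $u_\infty$ has finite energy on every half-ball. Next, $w(x',\tau R)\le\int_0^{\tau R}|W|\,dy$. Integrate this over $|x'|<LR$ and use \eqref{split} and H\"older's inequality. In the limit we get
\[
\int_{|x'|<L}d(u_\infty(x',\tau),q)\,dx'\le C_L\,\tau^{1-1/p}\qquad(0<\tau<1).
\]
So $u_\infty$ has trace $q$, and $u_\infty\equiv q$ by Lemma \ref{reg}(c). This contradicts $d(u_\infty(0,1),q)\ge\varepsilon$.
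\end{proof}

\subsection{Oscillating boundary data}
Fix a closed coordinate ball $\Sigma\subset\partial M$ together with a lift of it, and a smooth function $\chi$ on $\partial M$ with $\nabla\chi\ne0$ on $\Sigma$. Let $\varphi\in\Dat$ and $t\in[0,t_*]$. Let $a:\partial M\to[0,a_*]$ be continuous and supported in the interior of $\Sigma$. On $\{a>0\}$, let $E(x)\in\mathcal E$ be a frame at $\varphi(x)$ depending continuously on $x$. We define
\begin{equation}\label{osc}
\varphi^\lambda(x)=V_{E(x),a(x),t}(\lambda\chi(x),0)\ \text{ if }a(x)>0,\qquad\varphi^\lambda(x)=\varphi(x)\ \text{ otherwise},
\end{equation}
and extend equivariantly. Then $d(\varphi^\lambda,\varphi)\le2a$ and $\varphi^\lambda\in\Dat$.

\begin{proposition}\label{homog}
Let $u_\lambda\in\Sol(\varphi^\lambda)$. Every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda$ converges, locally uniformly in $\inte M$, to an element of $\Sol(\varphi)$.
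\end{proposition}

\begin{proof}
By Lemma \ref{sup}, over a finite atlas all the maps $u_\lambda$ take values in one ball $K$. We enlarge $K$ so that it contains the images of the layers. By Lemma \ref{reg}(b), a subsequence converges in $C^1_{loc}(\inte M)$ to a weak solution $u$. We must show that $u$ extends continuously by $\varphi$. We use coordinates $(x',y)$ near $\partial M$, where $x'\in\partial M$ is the nearest boundary point and $y$ is the distance to it.

\textbf{Step 1.} We claim that for every $\varepsilon>0$ there is $H$ such that
\begin{equation}\label{height}
\limsup_{\lambda\to\infty}\ \sup_{x'\in\partial M}d\big(u_\lambda(x',H/\lambda),\varphi(x')\big)\le\varepsilon .
\end{equation}
Let $\lambda_j\to\infty$ and $x_j'\to x'$, and dilate by $\lambda_j$ about $(x'_j,0)$. We may assume that $\lambda_j\chi(x'_j)\to s_0$ modulo $2\pi$. In suitable Euclidean coordinates $(x_1,\dots,x_{m-1},y)$, the dilated boundary values converge locally uniformly to those of a $p$-harmonic map $V$. If $a(x')=0$, then $V\equiv\varphi(x')$. Otherwise
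\[
V=V_{E(x'),a(x'),t}(s_0+\nu x_1,\nu y),\qquad\nu=|\nabla\chi(x')|.
\]
By \eqref{nondeg}, all these maps satisfy the assumptions of Lemma \ref{liouv}, with a common $\Lambda$ and with $q=\varphi(x')$. By Lemma \ref{loccomp}, the dilated solutions subconverge to a continuous weak solution on $\overline{\rr^m_+}$ with the boundary values of $V$. So \eqref{height} holds with the $H$ of Lemma \ref{liouv}.

\textbf{Step 2.} Let $(x_j',r_j)\to(x',0)$ with $r_j>0$, and let $H_j$ correspond to $\varepsilon=1/j$ in \eqref{height}. Choose $\lambda_j$ in the subsequence so large that
\begin{itemize}
\item $H_j/\lambda_j\le r_j/j$;
\item the supremum in \eqref{height}, for $H=H_j$ and $\lambda=\lambda_j$, is at most $2/j$;
\item $u_{\lambda_j}$ and $u$ are within $1/j$ of each other at $(x_j',r_j)$.
\end{itemize}
Restrict $u_{\lambda_j}$ to $\{y\ge H_j/\lambda_j\}$ and dilate by $1/r_j$ about $(x_j',H_j/\lambda_j)$. The boundary values of these maps converge locally uniformly to $\varphi(x')$, and the dilated points $(x_j',r_j)$ converge to $(0,1)$. By Lemma \ref{bdry}, $u_{\lambda_j}(x_j',r_j)\to\varphi(x')$. Hence $u(x_j',r_j)\to\varphi(x')$.
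\end{proof}

\section{Proof of Theorem \ref{thC}}

We begin with (i), which is classical. If $m=1$, Theorem \ref{thB} applies to every datum. Let $u,v\in\Sol(\varphi)$. If $p=2$, then $d^2(u,v)$ is weakly subharmonic by \eqref{two}, and it vanishes on $\partial M$. If $n=1$, then $X=\rr$ and $u-v$ is a function on $M$. Testing the difference of the equations with $(u-v-\varepsilon)_+$ gives $u\le v$, and we conclude by symmetry.

We now prove (ii). By Proposition \ref{conn}, it is enough to show that no ball of $\Dat$ consists of data with a unique solution. Suppose that the closed ball of radius $r\le1$ about $\varphi_0$ does, and let $S(\varphi)$ be the solution with datum $\varphi$ in this ball. By Proposition \ref{comp}, $S$ is continuous for the uniform distances. We take for $\mathcal E$ the set of all frames based in the closed $1$-neighborhood of $\varphi_0(\Sigma)$.

\textbf{Step 1. Bringing two data closer.} We call $(\varphi,\psi)$ a \emph{framed pair} if the following holds. The function $a=d(\varphi,\psi)$ is supported in the interior of $\Sigma$, and on $\{a>0\}$ there is a continuous field of frames $E$ along $\varphi$ with $\psi=\exp_\varphi(aEe_1)$.

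Consider a framed pair within distance $r/2$ of $\varphi_0$, with $\sup a$ small. Let $E'$ be the parallel transport of $E$ to $\psi$. Define $\varphi^\lambda$ by \eqref{osc} with the parameters $(E,a,0)$, and $\psi^\lambda$ with the parameters $(E',a,t)$. Let $\Pi$ be the parallel transport from $\varphi(x)$ to $\varphi^\lambda(x)$. The four points involved lie within $3a(x)$ of $\varphi(x)$. Computing in normal coordinates and using \eqref{expan}, we find on $\{a>0\}$
\[
\exp_{\varphi^\lambda}^{-1}\psi^\lambda=a\,\Pi E\,\mathbf v,\qquad\mathbf v=e_1+t\,\Phi(\lambda\chi,0)+O(t^2+a),
\]
where the error is uniform in $x$, in $\lambda$ and in the pair. By Lemma \ref{mode}, $\Phi(\cdot,0)$ is bounded and its first component is $-1$. Thus both $|\mathbf v|$ and $\langle\mathbf v,e_1\rangle$ equal $1-t+O(t^2+a)$.

We fix $t>0$ small, and then $\delta\in(0,a_*]$ so small that $(4/t+1)\delta\le r/4$ and
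\[
\tfrac12\le\langle\mathbf v,e_1\rangle\le|\mathbf v|\le1-\tfrac t2\qquad\text{whenever }a\le\delta .
\]
Compose $\Pi E$ with the rotation which takes $e_1$ to $\mathbf v/|\mathbf v|$ and fixes the orthogonal complement of these two vectors. This gives a continuous field of frames, so $(\varphi^\lambda,\psi^\lambda)$ is again a framed pair. For every $\lambda$,
\begin{equation}\label{contract}
d(\varphi^\lambda,\psi^\lambda)\le\big(1-\tfrac t2\big)a,\qquad d(\varphi^\lambda,\varphi)\le2a .
\end{equation}
On the other hand, Proposition \ref{homog} and the assumed uniqueness give
\begin{equation}\label{stay}
S(\varphi^\lambda)\to S(\varphi),\qquad S(\psi^\lambda)\to S(\psi)\qquad\text{in }\inte M,\text{ as }\lambda\to\infty .
\end{equation}

\textbf{Step 2. Iteration.} Choose a continuous field of frames $E_0$ along $\varphi_0|_\Sigma$, and a continuous function $a_0\not\equiv0$ with values in $[0,\delta]$, supported in the interior of $\Sigma$. Set $\psi_0=\exp_{\varphi_0}(a_0E_0e_1)$. Since $\psi_0\ne\varphi_0$, there is $x_0\in\inte M$ with
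\[
\varepsilon:=d\big(S(\varphi_0)(x_0),S(\psi_0)(x_0)\big)>0 .
\]
Define inductively $(\varphi_{j+1},\psi_{j+1})=(\varphi_j^{\lambda_j},\psi_j^{\lambda_j})$. By \eqref{stay}, we can choose $\lambda_j$ so large that the values of both solutions at $x_0$ move by at most $2^{-j-3}\varepsilon$. Therefore
\begin{equation}\label{apart}
d\big(S(\varphi_j)(x_0),S(\psi_j)(x_0)\big)\ge\varepsilon/2\qquad\text{for all }j .
\end{equation}
By \eqref{contract},
\[
d(\varphi_j,\psi_j)\le\big(1-\tfrac t2\big)^j\delta,\qquad d(\varphi_{j+1},\varphi_j)\le2\big(1-\tfrac t2\big)^j\delta .
\]
All these data stay within $(4/t+1)\delta\le r/4$ of $\varphi_0$, so the induction can be carried out. The two sequences converge in $\Dat$ to the same datum $\varphi_\infty$. By continuity, $S(\varphi_j)$ and $S(\psi_j)$ both converge uniformly to $S(\varphi_\infty)$. This contradicts \eqref{apart} and completes the proof. \qed

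\end{document}
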